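\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defo}[theo]{Definition}
\newtheorem{exple}[theo]{Example}
\newcommand{\note}{\medskip\noindent\textbf{Note: }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dim}{Dim}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Strong Companion Bases and Cluster-concealed Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parsons showed that the dimension vectors of the indecomposable modules over a cluster-tilted algebra of type $A$ are obtained by expanding the roots in a companion basis and discarding the signs. We determine exactly how far this extends. For a connected cluster-tilted algebra of arbitrary type, the description holds if and only if the algebra is cluster-concealed.

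Sufficiency is essentially a theorem of Ringel. We prove necessity in a strong form. Every other cluster-tilted algebra has infinitely many dimension vectors of indecomposables on which the associated quadratic form is at least $2$ for every choice of signs. Moreover, no basis of the root lattice of any symmetric Kac--Moody root system yields its dimension vectors.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Gabriel and Kac \cite{Kac1} identify the dimension vectors of the indecomposable representations of a quiver with the positive roots of its root system. The cluster-tilted algebras of \cite{BMR1} are close relatives of path algebras, and Parsons \cite{Par} found an analogue of Gabriel's Theorem for them. Building on \cite{BGZ}, he attached to the quiver of a cluster-tilted algebra of Dynkin type certain bases of the root lattice, called companion bases. Such a basis is said to be strong if the dimension vectors of the indecomposable modules are precisely the vectors obtained by expanding a root in the basis and taking the absolute values of the coefficients. He proved that all companion bases are strong in type $A$ \cite[Theorem 5.3]{Par}, and conjectured the same for all simply-laced Dynkin types.

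The conjecture was proved by Baur and Nasr-Isfahani \cite{BN}, who deduced it from a theorem of Ringel \cite{Rin4}. Ringel's theorem is not confined to Dynkin type. It applies to the cluster-concealed algebras, namely those whose cluster-tilting object has no regular summand. To our knowledge, this is the largest class for which the description has been established.

Ringel also showed that the separation property behind his proof fails in the presence of a regular summand \cite[Proposition 7]{Rin4}, and remarked that a formula using absolute values should therefore not be expected in general. That failure concerns one particular way of passing from roots to modules, and it does not decide whether the two sets of vectors agree. A dimension vector which does not come from the expected root might come from another one, with different signs. In wild type, where the imaginary roots fill a cone, this is the main difficulty.

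Our main result, Theorem~\ref{main}, settles the question for all types: a connected cluster-tilted algebra has a strong companion basis if and only if it is cluster-concealed, and then all of its companion bases are strong. The new direction is the converse, and it survives three natural weakenings. One may ask only that the dimension vectors occur among the absolute values of roots, and allow finitely many exceptions. One may further replace the roots by all vectors on which the quadratic form is at most $1$. Or one may keep the equality of sets, but allow any basis of the root lattice of any symmetric Kac--Moody root system. Each of these conditions still forces the algebra to be cluster-concealed.

We collect the background material in Section~\ref{background}. In Section~\ref{bases} we define companion bases in arbitrary type, using Seven's admissibility condition \cite{Sev1} in place of positivity, and we show that every strong basis satisfies this condition. Section~\ref{characterisation} contains the main theorem and its proof in tame type. The wild case occupies Section~\ref{wild}. There we construct an explicit sequence of indecomposable modules and bound the quadratic form from below on all sign changes of their dimension vectors at once.

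\section{Cluster-tilted Algebras and Root Systems}
\label{background}

Let $\Bbbk$ be an algebraically closed field, let $Q$ be a finite connected quiver with $n$ vertices and no oriented cycles, and put $H=\Bbbk Q$. Modules are finite dimensional. We write $\hom$ and $\ext^m$ for the dimensions of $\Hom$ and $\Ext^m$, and we often use the same letter for a module and its class in the Grothendieck group.

On $K_0(H)$ we have the Euler form $\eu{-}{-}$, its symmetrisation $(x,y)=\eu xy+\eu yx$, and the quadratic form $q(x)=\eu xx$. Let $\Phi\subseteq K_0(H)$ be the Kac--Moody root system of $Q$, with Weyl group $W$. By Kac's Theorem \cite{Kac1}, the classes of the indecomposable $H$-modules are the positive roots, and a positive real root is the class of exactly one indecomposable.

We use the following facts from \cite[Chapter 5]{Kac2}. Real roots have $q=1$ and imaginary roots have $q\le0$. Non-zero multiples of imaginary roots are roots. Root strings in the direction of a real root are unbroken. The group $W$ permutes the positive imaginary roots, and each of them is conjugate to one having non-positive product with all simple roots. Hence
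\begin{equation}\label{imag}
(\alpha,\beta)\le0\quad\text{for all positive imaginary roots }\alpha,\beta.
\end{equation}

A \textit{path} in a class of modules is a sequence of non-zero non-isomorphisms between indecomposables of that class, and a \textit{cycle} is a closed path. Over a hereditary algebra, an indecomposable is \textit{regular} if it is neither preprojective nor preinjective. An indecomposable which lies on a cycle, or has $q\le0$, is regular. For wild algebras we need the following; see also the survey \cite{Ker3}.

\begin{theo}\label{wildfacts}
Let $H$ be wild, and let $M$ and $N$ be non-zero regular modules.

(i) \cite{Bae,Ker1} For $m\gg0$ we have $\Hom(M,\tau^mN)\neq0$ and $\Hom(\tau^mM,N)=0$.

(ii) \cite{PT,Rin3} There are $\rho>1$ and $z\in K_0(H)\otimes\mathbb R$, independent of $M$, such that $\rho^{-m}[\tau^mM]$ converges to a positive multiple of $z$. An indecomposable module $L$ has $\eu Lz<0$ if it is preinjective, and $\eu Lz>0$ otherwise.
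\end{theo}

Let $\cC=D^b(H)/\tau^{-1}[1]$ be the cluster category, $T=T_1\oplus\dots\oplus T_n$ a basic cluster-tilting object, and $\Lambda=\End_\cC(T)^{\mathrm{op}}$. Let $\Gamma$ be the quiver of $\Lambda$, and let $\Dim\Lambda\subseteq\mathbb N^n$ be the set of dimension vectors of the indecomposable $\Lambda$-modules.

After applying reflections to $Q$, which does not affect $\Phi$, we may assume that $T$ is a tilting $H$-module \cite[Theorem 3.3]{BMRRT}. If $Q$ is not Dynkin, we replace $T$ by $\tau^{-m}T$ for large $m$, so that \emph{$T$ has no preinjective summand}. Following \cite{Rin4}, we call $\Lambda$ \textit{cluster-concealed} if $T$ is then preprojective, that is, if no $T_j$ is regular. (Theorem~\ref{main} shows in passing that this depends only on $\Lambda$.)

Let $B=\End_H(T)^{\mathrm{op}}$ be the tilted algebra. We identify $D^b(H)$ with $D^b(B)$ by means of $\mathbf R\Hom(T,-)$, and hence $K_0(H)$ with $K_0(B)$, compatibly with the Euler forms. Thus $T_j$ is the projective $B$-module at the vertex $j$. Let $S_j$ be its top, and let $\gamma_j$ be the class of $S_j$. Every class $y$ is of the form $\sum_j y_j\gamma_j$ with $y_j=\eu{T_j}y$. Coordinates and supports always refer to this basis, and we put $|y|=\sum_j|y_j|$. Define
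$$
\cY=\{M\in\operatorname{mod}H:\Ext^1(T,M)=0\},\qquad
\cX=\{F[1]:F\in\operatorname{mod}H,\ \Hom(T,F)=0\}.
$$

\begin{theo}[\cite{HR}]\label{tilting}
The quiver of $B$ has no oriented cycles, and $B$ has global dimension at most $2$. The indecomposable $B$-modules are the indecomposables of $\cY$ and of $\cX$. The class $\cY$ is closed under $B$-submodules, and $\Ext^1_B(\cY,\cX)=0$. Modules in $\cY$ have projective dimension at most $1$, and modules in $\cX$ have injective dimension at most $1$.
\end{theo}

For a set $S$ of vertices, let $\Gamma_S$ be the full subquiver of $\Gamma$ on $S$, and let $\Lambda_S$ be the quotient of $\Lambda$ by the idempotents at the other vertices.

\begin{theo}\label{presentation}
(i) \cite{ABS} We have $\Lambda=B\ltimes E$ with $E=\Ext^2_B(DB,B)$. The quiver $\Gamma$ consists of the arrows of $B$, called \emph{old}, and of $\ext^2_B(S_j,S_k)$ \emph{new} arrows $k\to j$ for each pair $j,k$. It has no loops and no $2$-cycles \cite{BMR2}.

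(ii) \cite[Theorem 6.12]{Kel} We have $\Lambda=\Bbbk\Gamma/(\partial_a\Omega)$ for a potential $\Omega$ each of whose cycles contains exactly one new arrow.

(iii) \cite{BMR1} The functor $\Hom_\cC(T,-)$ induces a bijection from the indecomposables of $\cC$ that are not summands of $\tau T$ to the indecomposable $\Lambda$-modules.
\end{theo}

In (ii) we use that $\Lambda$ is the tensor algebra of $E$, since $E\otimes_BE=0$ \cite[Section 5]{Rin4}. It follows from (ii) that $\Lambda_S$ is the Jacobian algebra of the part $\Omega_S$ of $\Omega$ supported on $S$. In particular, $\Lambda_S=\Bbbk\Gamma_S$ if $\Gamma_S$ has no oriented cycles. It follows from (iii) that every $\Lambda$-module can be $\mathbb Z$-graded so that old arrows have degree $0$ and new arrows have degree $1$, because morphism spaces in the orbit category $\cC$ are graded.

Finally, let $T_k^\perp$ be the category of $H$-modules $M$ with $\Hom(T_k,M)=0=\Ext^1(T_k,M)$. It is an exact abelian subcategory, closed under extensions, and equivalent to the module category of a hereditary algebra with $n-1$ simple modules. This algebra need not be connected. The inclusion $D^b(T_k^\perp)\to D^b(H)$ has a left adjoint $L_k$, which is localisation at $T_k$. For $j\ne k$ the object $L_kT_j$ is indecomposable: it is $T_j$ if $\Hom(T_k,T_j)=0$, and otherwise it is obtained by mutating the exceptional pair $(T_k,T_j)$.

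\begin{theo}[{\cite[Proposition 2.12 and Theorem 2.13]{BMR2}}]\label{reduction}
The object $\bigoplus_{j\ne k}L_kT_j$ is cluster-tilting in the cluster category of $T_k^\perp$, and the associated cluster-tilted algebra is $\Lambda/\Lambda e_k\Lambda$.
\end{theo}

\section{Companion Bases}
\label{bases}

We first extend the definitions of \cite{Par} to arbitrary type. An \textit{edge} of $\Gamma$ is a pair of vertices joined by at least one arrow. A \textit{chordless cycle} is a full subquiver whose edges form a cycle of length at least three.

\begin{defo}
A \textit{companion} of $\Gamma$ is a symmetric integer matrix $A=(a_{jk})$ with $a_{jj}=2$ such that, for $j\neq k$, $|a_{jk}|$ is the number of arrows between $j$ and $k$. An edge is \textit{positive} if $a_{jk}>0$. Following \cite{Sev1}, we call $A$ \textit{admissible} if the number of positive edges is odd on each oriented chordless cycle, and even on each non-oriented one.
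\end{defo}

Every cycle of a graph is a sum modulo $2$ of chordless cycles. So two admissible companions differ by simultaneous sign changes in rows and columns \cite{Sev1}. Consequently, for $d\in\mathbb N^n$, the integer
$$
\mu(d)=\min_{\varepsilon\in\{\pm1\}^n}\ \tfrac12\sum_{j,k}a_{jk}\,\varepsilon_jd_j\,\varepsilon_kd_k
$$
does not depend on the admissible companion $A$. An admissible companion restricts to an admissible companion of any full subquiver. Hence $\mu(d)$ may be computed in any full subquiver containing the support of $d$.

\begin{defo}
A \textit{companion basis} for $\Gamma$ is a $\mathbb Z$-basis $\{\psi_1,\dots,\psi_n\}$ of $\mathbb Z\Phi$, consisting of real roots whose reflections generate $W$, whose Gram matrix is an admissible companion of $\Gamma$.
\end{defo}

\note In Dynkin type this agrees with \cite[Definition 4.1]{Par}. Indeed, admissibility then follows from positivity \cite[Theorem 1.2 and Proposition 1.4]{BGZ}, and generation of $W$ is automatic \cite[Section 4]{Par}.

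\begin{defo}
Let $\Phi'$ be any symmetric Kac--Moody root system of rank $n$, and let $\Psi=\{\psi_1,\dots,\psi_n\}$ be any $\mathbb Z$-basis of $\mathbb Z\Phi'$. For $\alpha=\sum_jc_j\psi_j\in\Phi'$, put $d^\Psi_\alpha=(|c_j|)_j$. We call $\Psi$ \textit{strong} for $\Lambda$ if $\{d_\alpha^\Psi:\alpha\in\Phi'\}=\Dim\Lambda$.
\end{defo}

If the Gram matrix of $\Psi$ is an admissible companion, then clearly
\begin{equation}\label{rootbound}
\mu(d^\Psi_\alpha)\le1\quad\text{for all }\alpha\in\Phi'.
\end{equation}

The next result is due to Baur and Nasr-Isfahani \cite{BN} in Dynkin type. In general it is a form of Seven's theorem on $c$-vectors \cite{Sev2}. We include a proof, as we need some of its details.

\begin{prop}\label{standard}
The set $\{\gamma_1,\dots,\gamma_n\}$ is a companion basis for $\Gamma$. Moreover, if $S$ is an oriented chordless cycle, then $\Omega_S$ is a non-zero combination of cycles going once around $S$.
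\end{prop}

\begin{proof}
Suitably ordered, the $S_j$ form a complete exceptional sequence in $D^b(H)$. So the $\gamma_j$ are real roots. The braid group acts transitively on such sequences, up to shifts \cite{CB}, and it does not change the group generated by the associated reflections. Hence the reflections in the $\gamma_j$ generate $W$.

A new arrow $k\to j$ requires a path from $j$ to $k$ in the quiver of $B$. Since $B$ has no oriented cycles and $\Gamma$ has no $2$-cycles, the arrows on a given edge are all old or all new. Therefore the Gram matrix of the $\gamma_j$ is a companion of $\Gamma$ whose positive edges are the new ones.

Let $S$ be a chordless cycle. If $S$ is oriented, then $\Omega_S\ne0$, because $\Lambda_S$ is finite dimensional. A cycle occurring in $\Omega_S$ contains exactly one new arrow, so it goes around $S$ once, and $S$ has exactly one new edge.

If $S$ is not oriented, then $\Lambda_S=\Bbbk\Gamma_S$. Consider the representation with $\Bbbk$ at each vertex of $S$, in which one arrow on each edge acts as the identity and the others act as zero. It can be graded, and the degree changes by $\pm1$ along each new edge and by $0$ along each old edge. So the number of new edges is even.
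\end{proof}

In this language, Ringel's theorem reads as follows.

\begin{theo}[{\cite[Theorem 2(a)]{Rin4}}]\label{ringel}
If $T$ is preprojective, then $\{\gamma_1,\dots,\gamma_n\}$ is strong for $\Lambda$.
\end{theo}

To pass to other companion bases, we extend \cite[Proposition 6.2]{Par}.

\begin{prop}\label{independent}
The set $\{d^\Psi_\alpha:\alpha\in\Phi\}$ is the same for all companion bases $\Psi$ for $\Gamma$.
\end{prop}

\begin{proof}
Let $\Psi$ and $\Psi'$ be companion bases. After changing signs, they have the same Gram matrix, so $\psi_j\mapsto\psi_j'$ defines an isometry $\varphi$ of $\mathbb Z\Phi$, which normalises $W$. It suffices to show that $\varphi$ preserves $\Phi$.

For each conjugacy class of reflections, there is a homomorphism $W\to\{\pm1\}$ sending that class to $-1$ and all other reflections to $1$. So a generating set of reflections meets every class. Thus $W\Psi$ and $W\Psi'$ both equal the set $\Phi^{\mathrm{re}}$ of real roots, and $\varphi$ preserves $\Phi^{\mathrm{re}}$.

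Now $\Phi$ is the smallest set containing $\Phi^{\mathrm{re}}$ with the following property: if it contains $\beta$, and $\alpha\in\Phi^{\mathrm{re}}\setminus\{-\beta\}$, then it contains $\beta+t\alpha$ for $0\le t\le-(\beta,\alpha)$. Indeed, $\Phi$ has this property. Conversely, let $\beta$ be a positive imaginary root. Either a simple reflection lowers its height, or $(\beta,\alpha)\le0$ for all simple roots $\alpha$. In the second case, choose a simple root $\alpha$ such that $\beta-\alpha$ is a root; then $(\beta-\alpha,\alpha)<0$. In both cases $\beta$ is reached from a positive root of smaller height. Negative roots are treated symmetrically. This description of $\Phi$ is invariant under $\varphi$.
\end{proof}

We conclude this section by showing that admissibility is forced by strongness.

\begin{prop}\label{forced}
If $\Psi$ is a strong basis for $\Lambda$ in the root lattice of a symmetric Kac--Moody root system $\Phi'$, then its Gram matrix is an admissible companion of $\Gamma$.
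\end{prop}

\begin{proof}
Write $q'$ for the quadratic form of $\Phi'$ and $\mathbf e_j$ for the unit vectors. We have $\mathbf e_j\in\Dim\Lambda$ and $2\mathbf e_j\notin\Dim\Lambda$, so $\psi_j$ is a real root.

Let $j\neq k$ be joined by $m$ arrows, and put $m'=|(\psi_j,\psi_k)|$. Then $t\mathbf e_j+\mathbf e_k\in\Dim\Lambda$ exactly for $0\le t\le m$. The root $s_{\psi_j}(\psi_k)$ shows that $m'\le m$. Also, one of $\psi_k\pm m\psi_j$ is a root, so $m^2-mm'+1\le1$. Hence $m'=m$, and the Gram matrix is a companion. Suppose that it violates admissibility on a chordless cycle $S$.

Case 1: $S$ is not oriented. Then $\Lambda_S=\Bbbk\Gamma_S$ has a sincere preprojective indecomposable. Its dimension vector $d$ has value $1$ under the Tits form of $\Gamma_S$. After any change of signs, $S$ has an odd number of positive edges, and hence at least one. So $q'(\sum_j\varepsilon_jd_j\psi_j)\ge3$ for all $\varepsilon$, which is a contradiction.

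Case 2: $S$ is oriented. After changing signs, no edge of $S$ is positive. Applying the reflections in the $\psi_j$ for $j\in S$, we see that every positive real root of the graph underlying $\Gamma_S$ lies in $\Dim\Lambda$.

Let $j-1\to j\to j+1$ be consecutive vertices of $S$, and put $S'=S\setminus\{j\}$. Let $P$ be the projective $\Bbbk\Gamma_{S'}$-module at $j+1$, and let $N$ be an indecomposable $\Lambda_S$-module whose dimension vector is obtained from that of $P$ by the simple reflection at $j$. The arrows at $j$ give maps
$$
N_{\mathrm{in}}\xrightarrow{\ f\ }N_j\xrightarrow{\ g\ }N_{\mathrm{out}},\qquad \dim N_j=\dim N_{\mathrm{in}}+\dim N_{\mathrm{out}},
$$
where $N_{\mathrm{in}}$ and $N_{\mathrm{out}}$ are sums of copies of $N_{j-1}$ and $N_{j+1}$ respectively. The simple module at $j$ is not a summand of $N$, so $\ker g\subseteq\operatorname{im}f$. Counting dimensions shows that the displayed sequence is short exact. Thus any decomposition of $N|_{S'}$ extends to $N$. So $N|_{S'}$ is indecomposable, and hence isomorphic to $P$.

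Composing paths from left to right, write $\Omega_S=\sum_{a,b}a\,b\,w_{ab}$. Here $a$ ends at $j$, $b$ starts at $j$, and $w_{ab}$ is a combination of paths from $j+1$ to $j-1$ in $\Gamma_{S'}$. Since $f$ is injective, the relations $\partial_b\Omega_S=\sum_aw_{ab}\,a$ force each $w_{ab}$ to act as zero on $P$. As $P$ is projective at $j+1$, each $w_{ab}$ is zero. This contradicts Proposition~\ref{standard}.
\end{proof}

\section{A Characterisation of Cluster-concealed Algebras}
\label{characterisation}

We can now state our main result.

\begin{theo}\label{main}
Let $\Lambda$ be a connected cluster-tilted algebra of arbitrary type, with quiver $\Gamma$. The following are equivalent:

(i) $\Lambda$ is cluster-concealed.

(ii) All companion bases for $\Gamma$ are strong.

(iii) The root lattice of some symmetric Kac--Moody root system has a $\mathbb Z$-basis which is strong for $\Lambda$.

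(iv) For some companion basis $\Psi$, all but finitely many $d\in\Dim\Lambda$ are of the form $d^\Psi_\alpha$ with $\alpha\in\Phi$.

(v) All but finitely many $d\in\Dim\Lambda$ satisfy $\mu(d)\le1$.
\end{theo}

The substance of the theorem lies in the following statement.

\begin{theo}\label{key}
If $T$ has a regular summand, then $\mu(d)\ge2$ for infinitely many $d\in\Dim\Lambda$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{key}]
Theorem~\ref{ringel} and Propositions \ref{standard} and \ref{independent} show that (i) implies (ii). Companion bases exist, so (ii) implies (iii) and (iv). By \eqref{rootbound}, (iv) implies (v). By \eqref{rootbound} and Proposition~\ref{forced}, (iii) implies (v). Finally, (v) implies (i) by Theorem~\ref{key}.
\end{proof}

\begin{coro}
Every cluster-tilted algebra of type $Q$ has a strong companion basis if and only if $Q$ is Dynkin or has at most two vertices.
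\end{coro}

\begin{proof}
In these cases there are no rigid regular indecomposables. In all other cases there is one, at the mouth of a tube of rank at least $2$ if $H$ is tame, and by \cite{Rin2} if $H$ is wild. It can be completed to a tilting module.
\end{proof}

In tame type, Theorem~\ref{key} follows from a parity argument. We use the standard structure of tubes \cite{Rin1}.

\begin{prop}\label{tame}
Theorem~\ref{key} holds if $H$ is tame.
\end{prop}

\begin{proof}
Let $\delta$ be the minimal positive imaginary root. Let $T_i$ be regular, lying in a tube of rank $h$, and let $R$ be its quasi-socle. For $m\ge1$, let $M$ be the module with quasi-socle $R$ and quasi-length $2mh-1$. It has quasi-top $\tau^2R$ and class $2m\delta-[\tau R]$. It is not rigid, so $\Hom_\cC(T,M)$ is indecomposable. The dimension vector $d$ of this module is given by
$$
d_j=\hom(T_j,M)+\ext^1(T_j,\tau^{-1}M).
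$$

We claim that all $d_j$ are even. If $T_j$ lies in another tube, then $d_j=0$. If $T_j$ lies in the tube of $M$, then its quasi-length is less than $h$, and the second term is $\hom(M,\tau^2T_j)$. So both terms equal the multiplicity of $R$ as a quasi-composition factor of $T_j$. In particular, $d_i=2$. If $T_j$ is preprojective, then the second term vanishes, and
$$
d_j=2m\eu{T_j}\delta-\eu{T_j}{\tau R}=2m\eu{T_j}\delta-\ext^1(R,T_j).
$$
Here $\Ext^1(R,T_j)$ is a quotient of $\Ext^1(T_i,T_j)=0$. This proves the claim.

Thus any sign change of $d$ has the form $2y$, with $y$ integral and $y_i=\pm1$. Since $\delta_i=\eu{T_i}\delta=0$, the vector $y$ is not in the radical $\mathbb Z\delta$ of the positive semidefinite form $q$. Hence $\mu(d)\ge4$. Some coordinate $\eu{T_j}\delta$ of $\delta$ is non-zero. The corresponding $T_j$ is preprojective, so different values of $m$ give different vectors $d$.
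\end{proof}

The following example shows that the inclusion in Theorem~\ref{main}(iv) cannot be replaced by the opposite one.

\begin{exple}
Let $\Gamma$ have arrows $a,a'\colon1\to2$, $b\colon2\to3$ and $c\colon3\to1$, with relations $ab=bc=ca=0$. This is a cluster-tilted algebra of type $\widetilde A_2$. In a suitable companion basis,
$$
q(y)=(y_1-y_2)^2+(y_1-y_2)y_3+y_3^2.
$$
So the vectors $d_\alpha^\Psi$ are the non-zero $d\in\mathbb N^3$ with $|d_1-d_2|\le1$ and $d_3\le1$.

The algebra is gentle, and the vertex $3$ can occur only at the ends of a string. Listing the strings shows that $\Dim\Lambda$ consists of all the $d^\Psi_\alpha$, together with the vectors $(m,m,2)$ for $m\ge1$. The first of these additional vectors comes from the string $ca'b$.
\end{exple}

\section{The Wild Case}
\label{wild}

We now prove Theorem~\ref{key} by induction on $n$. By Proposition~\ref{tame}, we may assume that $H$ is wild.

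Suppose that some $L_kT_j$ is a regular module in $T_k^\perp$. By Theorem~\ref{reduction}, the induction hypothesis applies to a block of $\Lambda/\Lambda e_k\Lambda$. Its modules are $\Lambda$-modules, and $\mu$ may be computed in its quiver, so we are done. For the rest of the section we therefore assume that $T$ has a regular summand and that
\begin{equation}\tag{$*$}\label{minimal}
\text{for all }j\ne k,\text{ the object }L_kT_j\text{ is not a regular module in }T_k^\perp.
\end{equation}

We start with a consequence of \eqref{minimal} for supports.

\begin{lemma}\label{disjoint}
Let $Y\in\cY$ and $N\in\cX$ be indecomposable, with $q(Y)\le0$ and $q(N)\le0$. If some vertex lies in neither of their supports, then their supports are disjoint.
\end{lemma}

\begin{proof}
Write $N=F[1]$, and let $k$ lie in neither support. Then $Y$ and $F$ lie in $T_k^\perp$, and they are regular there. Suppose that $j$ lies in both supports. By adjunction, $L_kT_j$ has non-zero maps to both $Y$ and $F[1]$. It is indecomposable, so it is concentrated in degree zero. The map to $Y$ shows that it is not preinjective, and the map to $F[1]$ shows that it is not preprojective. This contradicts \eqref{minimal}.
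\end{proof}

Next we single out a vertex. The following two lemmas are modelled on the analysis of wild tilted algebras through perpendicular categories by Strauss \cite{Str} and Kerner \cite{Ker2}.

\begin{lemma}\label{source}
There is a regular summand $T_i$ which lies on a cycle in $\cY$ and satisfies $\Hom(T_i,T_j)=0$ for all $j\ne i$.
\end{lemma}

\begin{proof}
Recall that $T$ has a regular summand and no preinjective summand. By Theorem~\ref{wildfacts}(i) and the Auslander--Reiten formula, a regular indecomposable $R$ has $\tau^mR\in\cY$ and $\tau^{-m}R\notin\cY$ for $m\gg0$. So there is a regular indecomposable $M$ with $\tau^mM\in\cY$ for all $m\ge0$, and $\tau^{-1}M\notin\cY$.

As $M$ is not injective, there is an almost split sequence $0\to M\to M'\to N\to0$ in the torsion class $\cY$, and $M$ is the torsion submodule of $\tau N$ \cite{AS,Hos}. If $\tau N$ were in $\cY$, we would have $\tau^{-1}M=N\in\cY$. Hence $D\Hom(N,T)\cong\Ext^1(T,\tau N)\ne0$, and there is a path in $\cY$ from $M$ to a summand of $T$.

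Since $B$ has no oriented cycles, this path can be prolonged to a summand $T_i$ having no non-zero maps to the other summands. Being a successor of $M$, the module $T_i$ is not preprojective, so it is regular. For large $m$ there is a non-zero map $T_i\to\tau^mM$. The almost split sequences of $\operatorname{mod}H$ give a path in $\cY$ from $\tau^mM$ to $M$, and this closes the cycle.
\end{proof}

Fix such an $i$. It is a source of the quiver of $B$, so $S_i$ is injective and $\eu y{\gamma_i}=y_i$ for all $y$. For a $B$-module $N$, let $\overline N$ be the submodule formed by the spaces at the vertices other than $i$. The summands $T_j$ with $j\ne i$ form a tilting module in $T_i^\perp$.

Let $0\to\tau T_i\to Z\to T_i\to0$ be the almost split sequence in $\operatorname{mod}H$. Applying $\Hom(T,-)$, we see that $Z\in\cY\cap T_i^\perp$, and that there is an exact sequence of $B$-modules
\begin{equation}\label{radical}
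0\longrightarrow Z\longrightarrow T_i\longrightarrow S_i\longrightarrow0.
\end{equation}

\begin{lemma}\label{block}
There is a block $\cA$ of $T_i^\perp$ with the following properties:

(i) The part of $Z$ lying in $\cA$ is an indecomposable regular module $U$ of $\cA$.

(ii) The summands of $T$ lying in $\cA$ are preprojective in $\cA$.

(iii) $\cA$ is wild.
\end{lemma}

\begin{proof}
(i) The component of $T_i$ has shape $\mathbb ZA_\infty$. So $Z=U\oplus U'$, where $U$ is indecomposable and maps onto $T_i$, while $U'$ is zero or indecomposable, and is both a submodule of $T_i$ and a quotient of $\tau T_i$. Thus $U'$ is projective and injective in $T_i^\perp$. If $U'\ne0$, its block is therefore a linearly oriented quiver of type $A$, all of whose indecomposables are subquotients of $U'$. Since $U$ has larger dimension than $U'$, it lies in a different block, which we call $\cA$.

The last map of a cycle through $T_i$ factors through $Z$. So Lemma~\ref{source} gives a path $T_i=N_0\to\dots\to N_s$ in $\cY$ ending at a summand of $Z$. Let $N_t$ be the last of these $B$-modules having $i$ in its support; then $t<s$. The map $N_t\to N_{t+1}$ is non-zero on some indecomposable summand $N'$ of $\overline N_t$. It is not an isomorphism on $N'$, since $N_t$ is indecomposable. For the same reason $\Hom(Z,N')\neq0$, as otherwise $N'$ would split off $N_t$.

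We obtain a non-trivial path in $\cY\cap T_i^\perp$ from a summand of $Z$ to a summand of $Z$. Its ends lie in the same block, and the block of $U'$ has no cycles. Hence $U$ lies on a cycle in $\cY\cap\cA$, and all members of this cycle are regular in $\cA$.

(ii) Let $T_j\in\cA$. By \eqref{minimal}, $T_j=L_iT_j$ is not regular in $\cA$. Suppose that it is preinjective. Then it has no non-zero maps to $Z$ or to the members of the above cycle, so these all lie in $T_j^\perp$. Any map $T_j\to T_i$ factors through $Z$, so $T_i\in T_j^\perp$, and hence $\tau T_i\in T_j^\perp$. The almost split sequence ending at $T_i$ is then almost split in $T_j^\perp$, where $U$ lies on a cycle. Thus $L_jT_i=T_i$ is regular in $T_j^\perp$, contradicting \eqref{minimal}.

(iii) By (i), $\cA$ is representation-infinite. Suppose that it is tame, with minimal imaginary root $\delta$. Then $\delta$ is orthogonal to $K_0(T_i^\perp)$, which is spanned by the $\gamma_j$ with $j\ne i$. Moreover, \eqref{radical} gives $(\gamma_i,\delta)=-\eu U\delta=0$, because $U$ is regular. So $\delta$ is a positive vector in the radical of the form on $K_0(H)$, which is impossible for $H$ wild.
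\end{proof}

Put $J=\{j:T_j\in\cA\}$. By Lemma~\ref{block}(ii), the indecomposable $B$-modules supported on $J$ are of two kinds. The first kind are the indecomposables of $\cY\cap\cA$, and these include all regular and preinjective indecomposables of $\cA$. The second kind are finitely many modules $F[1]\in\cX$ with $F$ preprojective in $\cA$, and these have $q=1$.

From now on, $\tau$, $\rho$ and $z$ refer to the wild category $\cA$, as in Theorem~\ref{wildfacts}. Let $V$ be the quasi-top of $U$ in $\cA$, and let $M_l$ be the regular indecomposable of $\cA$ with quasi-top $\tau V$ and quasi-length $l$. We let $l$ tend to infinity, and put
$$
\lambda=\rho^l,\qquad x=[M_l]=\sum_{m=1}^l[\tau^mV],\qquad p=\hom(U,M_l),\qquad r=\ext^1(U,M_l).
$$
After rescaling $z$, we have $x=\lambda z+o(\lambda)$. By \eqref{radical},
\begin{equation}\label{pr}
\ext^1_B(S_i,M_l)=p,\qquad \ext^2_B(S_i,M_l)=r,\qquad \eu{\gamma_i}x=r-p.
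\end{equation}

\begin{lemma}\label{numbers}
For large $l$, the number $r$ is positive and bounded, $x$ is a positive imaginary root, and $q(x)\ge-p$. Moreover, $p/\lambda$ has a positive limit.
\end{lemma}

\begin{proof}
We have $r=\hom(M_l,\tau U)$. This is positive once $l$ is at least the quasi-length of $U$, since $M_l$ then maps onto $\tau U$. It is at most $\sum_{m\ge1}\hom(\tau^mV,\tau U)$, which is finite by Theorem~\ref{wildfacts}(i). Hence $p=\eu Ux+r=\lambda\eu Uz+o(\lambda)$, with $\eu Uz>0$.

Put $c_m=\eu V{\tau^mV}$. The Auslander--Reiten formula gives $c_{1-m}=-c_m$, so
$$
q(x)=\sum_{|m|<l}(l-|m|)c_m=\sum_{m=1}^l\big((l-m)-(l-m+1)\big)c_m=-\eu Vx.
$$
This is negative for large $l$, because $\eu Vz>0$. Finally, $V$ is a quotient of $U$, so $\eu Vx\le\hom(V,M_l)\le p$.
\end{proof}

We can now construct the required modules. Put
$$
d=x+(p+1)\gamma_i.
$$
Then $|d|=O(\lambda)$, and \eqref{pr} gives
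\begin{equation}\label{qd}
\eu{\gamma_i}d=r+1,\qquad q(d)=q(x)+(p+1)(r+1).
\end{equation}
By Lemma~\ref{numbers}, for large $l$ we therefore have $q(d)\ge p+2$ and $q(d)=O(\lambda)$.

\begin{lemma}\label{module}
For large $l$, we have $d\in\Dim\Lambda$.
\end{lemma}

\begin{proof}
Let $0\to M_l\to\widehat M\to S_i^p\to0$ be the universal extension of $B$-modules. It has no summand $S_i$, and $M_l$ is indecomposable, so $\widehat M$ is indecomposable. As $S_i$ is injective, $\ext^2_B(S_i,\widehat M)=r>0$.

Since $\Ext^2_B(DB,-)$ is right exact, $E\otimes_B\widehat M\cong\Ext^2_B(DB,\widehat M)$. The space of this module at the vertex $i$ is $\Ext_B^2(S_i,\widehat M)\ne0$. So there is a non-zero $B$-linear map $E\otimes_B\widehat M\to S_i$. Letting $E$ act through this map makes $N=\widehat M\oplus S_i$ into a $\Lambda$-module, with dimension vector $d$ and with $EN\cong S_i$.

Suppose that $N$ decomposes. By the Krull--Schmidt Theorem, its two summands restrict to $\widehat M$ and $S_i$ over $B$. The ideal $E$ annihilates the simple summand, so $EN$ lies in the other one. Then the injective module $S_i$ embeds in $\widehat M$, which is impossible.
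\end{proof}

It remains to control the sign changes of $d$. For this we need one further estimate.

\begin{lemma}\label{negative}
There is a constant $c>0$ such that, for all large $l$, every indecomposable $N\in\cX$ supported on $J\cup\{i\}$, other than $S_i$, satisfies $\eu Nd\le-c\lambda|N|$.
\end{lemma}

\begin{proof}
For $Y\in\cY\cap\cA$ we have $\Hom_B(Y,S_i)=0$ and $\Ext^1_B(Y,N)=0$. Hence $\Ext^1_B(Y,\overline N)=0$. So, if a summand of $\overline N$ lies in $\cY$, then its injective resolution in $\cA$ splits, and it is injective in $\cA$. Every other indecomposable summand is one of the finitely many modules $F[1]$ with $F$ preprojective.

Thus the indecomposable summands of $\overline N$ belong to a fixed finite set. By Theorem~\ref{wildfacts}(ii), $\eu-z$ is negative on this set. So there is a constant $c'>0$ with $\eu{\overline N}x\le-c'\lambda|\overline N|$ for all $N$, once $l$ is large.

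Since $\Hom_B(S_i,N)=0$, the sequence \eqref{radical} gives $N_i\le\hom(Z,\overline N)$. So $N_i$ and $|N|$ are bounded by a constant multiple of $|\overline N|$. By \eqref{qd},
$$
\eu Nd=\eu{\overline N}x+(r+1)N_i,
$$
and the result follows because $r$ is bounded.
\end{proof}

The following result is the main step.

\begin{prop}\label{signs}
We have $\mu(d)\to\infty$ as $l\to\infty$.
\end{prop}

\begin{proof}
Up to an overall sign, any sign change of $d$ has the form $u-v$, where $d=u+v$, the vectors $u,v\ge0$ have disjoint supports, and $i$ is in the support of $u$. We have
\begin{equation}\label{two}
q(u-v)=q(d)-2(u,v)=2q(u)+2q(v)-q(d).
\end{equation}
Since $q(d)\ge p+2$, we may assume that $v\neq0$. All estimates below are uniform in $u$ and $v$.

Choose a $B$-module of dimension vector $u$ whose endomorphism ring has the smallest possible dimension, and write it as a sum $\bigoplus_aN_a$ of indecomposables. We call the $N_a$ the summands of $u$. A non-split extension has a smaller endomorphism ring than the split one \cite[2.3]{Rin1}, so $\Ext^1_B(N_a,N_b)=0$ for $a\neq b$. As $B$ has global dimension at most $2$, it follows that
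\begin{equation}\label{cross}
\eu{N_a}{N_b}\ge0\quad\text{for }a\ne b.
\end{equation}
We choose summands of $v$ in the same way. The homological dimensions in Theorem~\ref{tilting} show that, for a vertex $k$ outside the support of the module concerned,
\begin{equation}\label{outside}
\eu Y{\gamma_k}\le0\quad(Y\in\cY),\qquad\qquad \eu{\gamma_k}N\le0\quad(N\in\cX).
\end{equation}

Fix $c_0>0$ with $-q(y)\le c_0|y|^2$ for all $y$. Call a summand $N$ of $u$ or $v$ \textit{large} if $N\in\cX$, $q(N)<0$ and $c_0|N|>c\lambda$. There are two cases.

\medskip
Case 1: There is no large summand. Let $N$ be a summand of $u$. If $N\in\cY$, then $\eu Nv\le0$ by \eqref{outside}. If $N\in\cX$ and $N\not\cong S_i$, then \eqref{cross} and Lemma~\ref{negative} give
$$
\eu Nv=\eu Nd-\eu Nu\le-c\lambda|N|-q(N)\le0.
$$
If $S_i$ occurs $s$ times as a summand of $u$, then $\eu{\gamma_i}u\ge s$ by \eqref{cross}. So, by \eqref{qd}, these copies contribute at most $s(r+1-s)$ to $\eu uv$. Thus $\eu uv\le(r+1)^2/4$.

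The same argument gives $\eu vu\le0$, since $S_i$ is not a summand of $v$. By \eqref{two},
$$
q(u-v)\ge p+2-\tfrac12(r+1)^2,
$$
and the right-hand side tends to infinity.

\medskip
Case 2: There is a large summand. An indecomposable of $\cX$ with $q\le0$ is not supported on $J$. So a large summand is a summand of $u$, and has $i$ in its support.

Among the summands of $u$ with $q\le0$, let $G$ be the sum of those in $\cY$, and let $K$ be the sum of those in $\cX$. Then $|K|>c\lambda/c_0$. Since $v\ne0$, Lemma~\ref{disjoint} shows that $G$ and $K$ have disjoint supports. This has two consequences. Firstly, $\eu GK=0$ by Theorem~\ref{tilting}. Secondly, $G$ is supported on $J$, and so is a regular module of $\cA$.

Expanding $q(u)$, we obtain
$$
q(u)=\eu Gu+\eu uK-\eu GK+\sum\eu{N_a}{N_b},
$$
where the sum runs over those $a,b$ for which $N_a$ does not belong to $G$ and $N_b$ does not belong to $K$. Its off-diagonal terms are non-negative by \eqref{cross}, and its diagonal terms are positive by the definition of $G$ and $K$. Using \eqref{outside}, we deduce that
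\begin{equation}\label{lower}
q(u)\ge\eu Gu+\eu uK\ge\eu Gd+\eu dK.
\end{equation}

We estimate the two terms on the right. We have $\eu Gz\ge0$ and $|G|=O(\lambda)$, so
$$
\eu Gd=\eu Gx\ge-o(\lambda^2).
$$
Next, \eqref{pr} gives $d-(r+1)\gamma_i=s_{\gamma_i}(x)$, which is a positive imaginary root. The class of $K$ is minus a sum of positive imaginary roots. So \eqref{imag} yields $(d,K)\ge(r+1)(\gamma_i,K)\ge-O(\lambda)$. By Lemma~\ref{negative},
$$
\eu dK=(d,K)-\eu Kd\ge c\lambda|K|-O(\lambda)\ge(c^2/c_0)\lambda^2-O(\lambda).
$$
Hence $q(u)\ge(c^2/c_0)\lambda^2-o(\lambda^2)$.

The derivation of \eqref{lower} applies also to $v$. As $v$ is supported on $J$, the module corresponding to $K$ is zero, and the module corresponding to $G$ is regular in $\cA$. So $q(v)\ge-o(\lambda^2)$. Since $q(d)=O(\lambda)$, we conclude from \eqref{two} that
$$
q(u-v)\ge2(c^2/c_0)\lambda^2-o(\lambda^2),
$$
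and the right-hand side again tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
We have reduced to the case where $H$ is wild and \eqref{minimal} holds. In this case, Lemma~\ref{module} and Proposition~\ref{signs} show that $\mu$ is unbounded on $\Dim\Lambda$. This completes the induction, and with it the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
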